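# Exact weights of complex-time paths in quantum tunneling

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine which complex-time paths contribute to the retarded Green function in one-dimensional quantum mechanics, and with what weights. For a general meromorphic potential, the resulting path sum is proved to be correct to all exponential orders in ħ. For rational and trigonometric potentials, and those of Eckart and Lamé type, it converges absolutely and is exact. A path acquires the weight −i at a turning point and 2i at a simple pole. The customary weight i/2 for a turn inside a barrier is shown to be valid only to first order. For several wells we also find how close to the real energy axis the sum converges.

&nbsp;

Tunneling at finite energy is naturally described by classical solutions that run in complex time. They form an infinite lattice of saddle points, and one has to decide which of them contribute and with what weight. Carlitz and Nicole [1] extracted rules from solvable potentials. Aoyama and Harano [2] derived these rules for any number of wells from a reduction formula in the number of turning points. Their sum runs over the "physical" paths, which stay on the real $x$-axis, with a factor $-i$ for a turn in an allowed region and $i/2$ for a turn in a forbidden one. The derivation uses the lowest-order WKB approximation and takes no account of complex turning points.

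A representation by complex paths for general analytic potentials was proposed by Balian and Bloch [3]. Knoll and Schaeffer [4] gave Stokes-line rules for selecting the paths at leading order, and Balian, Parisi and Voros [5] observed the effect of complex turning points on the quartic oscillator. The exact WKB method [6–9] has since supplied exact local connection formulas, and the Borel summability on which they rest has been proved [10]. It has led to exponential expansions for polynomial potentials [11], to exact quantization conditions and orbit sums for multi-well potentials [12], and to connection matrices for pair production [13]. At fixed time, a selection rule has recently been tested numerically [14].

These global results concern special families of potentials. A general potential has infinitely many turning points and poles, and its Stokes lines need not divide the plane into regions at all. We know of no theorem that lists its contributing paths, or that shows their sum to converge. This letter provides such a list, proves convergence for a large class of potentials, and explains the status of the weight $1/2$.

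We take $H=-\frac{\hbar^2}{2}\partial_x^2+V(x)$. Here $V$ is any non-constant meromorphic function that is real, finite and bounded below on the real axis. For $\operatorname{Im}E>0$ the retarded Green function is

$$G(x_{\rm i},x_{\rm f};E)=\langle x_{\rm f}|(E-H)^{-1}|x_{\rm i}\rangle=\frac1{i\hbar}\int_0^\infty dT\,e^{iET/\hbar}\langle x_{\rm f}|e^{-iHT/\hbar}|x_{\rm i}\rangle. \tag{1}$$

We assume that $E$ is *non-singular*: there is a disc centred at $E$ onto which $V$ maps each component of its preimage one-to-one. This excludes only finitely many energies when $V$ is, for example, rational, trigonometric, elliptic, or a polynomial times a Gaussian. The turning points, which are the zeros of $p^2=2(E-V)$, are then simple. Since $V$ is bounded below, we can choose the root on the real axis so that

$$\eta\le\arg p<\pi/2 \tag{2}$$

for some $\eta>0$. In particular $\operatorname{Im}p$ has a positive lower bound there.

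Turning points and simple poles of $V$ will be called *critical points*. The *length* of a curve will mean $\int|p\,dx|$. Fix an angle $0<\theta<\pi/2$. The *ray* from a point $x$, for a given sign of $p$, is the curve along which $\int p\,dx$ moves in the direction $ie^{i\theta}$. A *Stokes line* is such a curve issuing from a critical point. We require that no Stokes line joins two critical points (possibly equal), and that none passes through $x_{\rm i}$ or $x_{\rm f}$. The integrals $\int p\,dx$ between these points form a countable set, so only countably many $\theta$ are excluded.

By (2), all rays cross the real axis transversally. From each real point, the ray for $p$ starts upward and the ray for $-p$ starts downward. We call a real point $t$ a *mirror of type* $+$ if its upward ray ends at a critical point $c$, and a *mirror of type* $-$ if its downward ray does. No point is of both types. We write $\ell_t$ for the length of this ray and set

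$$w_t=\begin{cases}-i&\text{if $c$ is a turning point,}\\ 2i&\text{if $c$ is a simple pole.}\end{cases} \tag{3}$$

The paths are now defined as follows. A path $\gamma$ leaves $x_{\rm i}$ in either direction and moves along the real axis, with momentum $p$ when going right and $-p$ when going left. A right-moving path may turn at any mirror of type $+$, and a left-moving path at any mirror of type $-$. To turn, it follows the ray to $c$, goes round $c$, and returns with the opposite momentum. It ends at $x_{\rm f}$. [If $x_{\rm i}=x_{\rm f}$, the trivial path is counted once.] Its weight $w_\gamma$ is the product of the factors (3) at its turns.

Each such path solves the equation of motion with energy $E$, in the complex time $T_\gamma=\partial W_\gamma/\partial E$, where $W_\gamma=\int_\gamma p\,dx$. Moreover

$$\operatorname{Im}W_\gamma=\int_{\text{real parts of }\gamma}\operatorname{Im}p\,|dx|+2\cos\theta\sum_{\rm turns}\ell_t. \tag{4}$$

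Let $P=p+O(\hbar^2)$ be the all-order WKB momentum, so that

$$\hat u_\pm(x)=P^{-1/2}\exp\Big(\pm\frac i\hbar\int_{x_{\rm i}}^xP\,dx\Big) \tag{5}$$

are formal solutions of $H\psi=E\psi$. The formal amplitude of a path is

$$A_\gamma=[P(x_{\rm i})P(x_{\rm f})]^{-1/2}\exp\Big(\frac i\hbar\int_\gamma P\,dx\Big).$$

In the exponent $P$ is continued along $\gamma$. An integral that ends at a critical point means, as usual, half of the integral round that point and back.

It remains to say how the series are summed. For $f=\sum_{n\ge0}f_n\hbar^n$ let $\tilde f(\zeta)=\sum_{n\ge0}f_{n+1}\zeta^n/n!$. We call $f$ *$L$-summable* if $\tilde f$ converges near $0$ and continues analytically along the segment $[0,2Le^{i\theta}]$. We then put

$$\mathcal S_Lf=f_0+\int_0^{2Le^{i\theta}}e^{-\zeta/\hbar}\tilde f(\zeta)\,d\zeta,\qquad \epsilon_L=e^{-2L\cos\theta/\hbar}.$$

For $L=\infty$ we also require an exponential bound on $\tilde f$, and $\mathcal S_\infty$ is the Borel sum. Classical factors $e^{iW/\hbar}$ are carried along unchanged. Products of series correspond to convolutions on the segment. Hence $L$-summability is preserved by products and by substitution into analytic functions, and $\mathcal S_L$ respects these operations up to $O(\epsilon_L)$, with $\epsilon_\infty=0$.

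Our main results are the following.

**(I)** *Every $A_\gamma$ is $L$-summable for every finite $L$. For every $N>0$, only finitely many paths have $\operatorname{Im}W_\gamma\le N$, and with $2L\cos\theta=N$,*

$$i\hbar\,G=\sum_{\operatorname{Im}W_\gamma\le N}w_\gamma\,\mathcal S_LA_\gamma+O(e^{-N/\hbar})\qquad(\hbar\to0). \tag{6}$$

**(II)** *Suppose that $V$ is a rational function of $x$ or of $e^{ax}$, or an elliptic function with at least one multiple pole. Then there is $\hbar_0>0$ such that, for $\hbar<\hbar_0$, all the Borel sums $\mathcal S_\infty A_\gamma$ exist and*

$$i\hbar\,G=\sum_\gamma w_\gamma\,\mathcal S_\infty A_\gamma, \tag{7}$$

*where the series converges absolutely.*

Statement (I) holds even when the mirrors are dense on the real axis. This happens, for instance, for an elliptic potential with only simple poles [15].

We begin the proof by showing that a curve going to infinity has infinite length. Take two concentric discs $D_1\subset D_2$ about $E$, both smaller than the disc in the definition of a non-singular energy. Each component of $V^{-1}(D_1)$ is surrounded by a bounded ring, which is a component of $V^{-1}(D_2\setminus D_1)$, and these rings are disjoint. By Koebe's distortion theorem, the Euclidean diameter of the component is at most a fixed multiple of the width of its ring.

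Outside $V^{-1}(D_1)$, $|p|$ is bounded below, so a curve of finite length has finite Euclidean length there. If the curve went to infinity, it would have to cross the ring of each component that it visits. The diameters of these components would then have a finite sum, and the curve would be bounded, which is a contradiction.

Curves running into a multiple pole also have infinite length. The metric $|p\,dx|$ is therefore complete on the plane with the multiple poles removed, and its closed balls are compact. It follows that a ray can end only at a critical point. It also follows that the set $\Sigma_L$, made of the initial pieces of length $L$ of all Stokes lines, is a locally finite union of arcs. A bounded real interval thus contains finitely many mirrors with $\ell_t\le L$. Since it contains no critical point, their lengths have a positive minimum. By (4), only finitely many paths have $\operatorname{Im}W_\gamma\le N$.

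Next we prove summability, using the Riccati equation as in [10]. Put $z=-i\int p\,dx$ and $\psi=p^{-1/2}\exp(-z/\hbar+\int y\,dz)$. The Schrödinger equation becomes

$$\partial_zy+y^2-2y/\hbar=U,\qquad U=p^{-3/2}\,\partial_x^2\,p^{-1/2}.$$

The Borel transform of its formal solution $y=-\hbar U/2+\cdots$ satisfies

$$\tilde y(z,\zeta)=-\tfrac12U(z+\tfrac12\zeta)+\tfrac12\int_0^\zeta(\tilde y*\tilde y)\big(z+\tfrac12(\zeta-s),s\big)\,ds,$$

where $*$ is convolution in the second variable. Suppose that $U$ is analytic, with $|U|\le M$, on a convex domain containing $z$ and $z+\zeta/2$. Expand $\tilde y$ by degree in $U$. By induction, the term of degree $n+1$ is bounded by $C_nM^{n+1}|\zeta|^{2n}/[2^{2n+1}(2n)!]$, where $C_n\le4^n$ is the Catalan number. So $\tilde y$ is analytic there, and

$$|\tilde y|\le\tfrac12M\cosh\big(\sqrt M|\zeta|\big). \tag{8}$$

In the coordinate $z$, a ray is a straight line of direction $e^{i\theta}$. Thus $y$ is $L$-summable, locally uniformly in $x$, whenever the ray from $x$ meets no critical point within length $L$.

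Let $y_\pm$ be the series belonging to $\pm p$. Comparison with (5) gives

$$P=p\Big[1-\frac\hbar2(y_++y_-)\Big],\qquad \pm\frac i\hbar(P-p)\,dx=\pm y_\pm\,dz+\frac12\,d\log\frac Pp. \tag{9}$$

Off $\Sigma_L$, both $y_\pm$ are $L$-summable, and hence so is $P$. Near a non-critical point of $\Sigma_L$, one of the two is still $L$-summable, because no Stokes line joins two critical points.

Now take any curve that avoids critical points and poles and has its ends off $\Sigma_L$. After a small deformation we can cut it, at points off $\Sigma_L$, into pieces on each of which one of $y_\pm$ is $L$-summable. On each piece we use the corresponding sign in (9). This shows that $\hbar^{-1}\int(P-p)\,dx$ along the curve is $L$-summable. In particular, so is every $A_\gamma$.

We write $u_\pm=\mathcal S_L\hat u_\pm$. Along a curve on which $y_\pm$ is $L$-summable, $u_\pm$ satisfies the Schrödinger equation up to a relative error $O(\epsilon_L)$. By Gronwall's inequality, the true transfer matrix along a curve of length $\Lambda$ is $O(e^{\Lambda/\hbar})$. Hence $u_\pm$ differs from a true solution by $O(e^{C/\hbar}\epsilon_L)$, where $C$ is independent of $L$ as long as the lengths involved stay bounded. In the next three paragraphs, equalities are meant up to errors of this form.

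Consider a mirror $t$ with critical point $c$, and let $L>\ell_t$. We adapt the consistency argument of Voros [6]; the value at a simple pole agrees with Koike's [8]. Take a disc about $c$ and a band along the Stokes line from $c$ to $t$. Make them so thin that they meet $\Sigma_L$ only in the initial pieces of the lines from $c$. Let $\alpha$ be the counterclockwise angle about $c$, measured from the line to $t$. Of the two formal solutions $P^{-1/2}\exp(\pm\frac i\hbar\int_c^xP\,dx)$, let $\phi$ be the one that decreases outward along this line, and let $\chi$ be the other. The sum $f_0$ of $\phi$ is a single solution across the band. The sums of $\chi$ on the sides $\alpha>0$ and $\alpha<0$ are two solutions $f_1$ and $f_{-1}$. Denoting Wronskians by brackets, we have $[f_0,f_{\pm1}]=[\phi,\chi]$. Therefore $f_1-f_{-1}=wf_0$ for some constant $w$.

If $c$ is a turning point, $P$ behaves as $(x-c)^{1/2}$, and $(\phi,\chi)(\alpha+2\pi)=-i(\chi,\phi)(\alpha)$. The series $\chi$ is summable for $0<|\alpha|<4\pi/3$. At the point $\alpha=\pm\pi$ we thus have $f_1=\mathcal S_L\chi(\pi)$ and $f_{-1}=\mathcal S_L\chi(-\pi)=i\mathcal S_L\phi(\pi)$. This gives $[f_{-1},f_1]=i[\phi,\chi]$. On the other hand $[f_{-1},f_1]=w[f_{-1},f_0]=-w[\phi,\chi]$, so $w=-i$.

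If $c$ is a simple pole, then $(\phi,\chi)(\alpha+2\pi)=i(\chi,\phi)(\alpha)$, and $\phi$ is summable for $|\alpha|<2\pi$. Matching at $\alpha=\pm\pi$ gives $f_{\pm1}(\alpha)=\pm if_0(\alpha\mp2\pi)$. The local exponents at the pole are $0$ and $1$, so the monodromy has determinant $1$ and trace $2$. Hence $f_0(\alpha+2\pi)+f_0(\alpha-2\pi)=2f_0(\alpha)$, and $w=2i$.

The side $\alpha>0$ lies to the right of a mirror of type $+$ and to the left of one of type $-$. In the normalization (5), the result reads

$$\begin{aligned}\text{type }+:&\quad u_+^{\rm right}-u_+^{\rm left}=r_tu_-,\qquad u_-\text{ unchanged},\\ \text{type }-:&\quad u_-^{\rm left}-u_-^{\rm right}=r_tu_+,\qquad u_+\text{ unchanged},\end{aligned} \tag{10}$$

where

$$r_t=w_t\,\mathcal S_L\exp\Big(\pm\frac{2i}\hbar\int_{x_{\rm i}}^cP\,dx\Big)$$

for type $\pm$. The integral runs along the axis to $t$ and then along the ray.

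So far the constant $C$ in the error depends on the mirror. This dependence can be removed. Given $L$ and a bounded interval, apply (10) with a much larger $L'$ to the finitely many mirrors with $\ell_t\le L$. Returning from $\mathcal S_{L'}$ to $\mathcal S_L$ costs only a relative error $O(\epsilon_L)$. Thus (10) holds at all these mirrors with a constant $C$ that depends on the interval alone.

We now impose the boundary conditions. Choose real points $s_-$ and $s_+$, not mirrors, to the left and right of both $x_{\rm i}$ and $x_{\rm f}$. The solution $\psi$ that is square-integrable at $+\infty$ satisfies

$$-\hbar^2\bar\psi\psi'(s_+)=\int_{s_+}^\infty\big(\hbar^2|\psi'|^2-p^2|\psi|^2\big)\,dx.$$

By (2), the number $q=\hbar\psi'/(i\psi)$ at $s_+$ has its argument in $[2\eta-\pi/2,\pi/2]$. The angle between $q$ and $p$ is then at most $\pi-2\eta$, so $|q+p|\ge(|q|+|p|)\sin\eta$. Write $\psi\propto u_+/u_+(s_+)+\rho\,u_-/u_-(s_+)$ at $s_+$. With $q_\pm=\hbar u_\pm'/(iu_\pm)=\pm p\,[1+O(\hbar)]$, we find for small $\hbar$

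$$|\rho|=\Big|\frac{q_+-q}{q-q_-}\Big|\le\frac2{\sin\eta}. \tag{11}$$

Everything to the right of $s_+$ therefore acts as one extra mirror of type $+$, of zero length and bounded weight $\rho$. Likewise $s_-$ acts as a mirror of type $-$. We call these two mirrors the *cuts*.

Expand $i\hbar G(x_{\rm i},x)$ and its $x$-derivative as $g_+u_++g_-u_-$ and $g_+u_+'+g_-u_-'$. The coefficients $g_\pm$ are constant between the mirrors with $\ell_t\le L$, and they jump at these mirrors according to (10). At $x_{\rm i}$ the derivative of $i\hbar G$ jumps by $2i/\hbar=[u_-,u_+]$. Adding up the jumps, with the cuts included, we obtain

$$\begin{aligned}g_+(x)&=u_-(x_{\rm i})\,\Theta(x-x_{\rm i})+\sum_{t<x,\ \text{type }-}r_t\,g_-(t),\\ g_-(x)&=u_+(x_{\rm i})\,\Theta(x_{\rm i}-x)+\sum_{t>x,\ \text{type }+}r_t\,g_+(t).\end{aligned} \tag{12}$$

These hold up to $O(e^{C/\hbar}\epsilon_L)\max|g_\pm|$, where $C$ depends on $s_\pm$ but not on $L$. Iteration of (12) generates every path through these mirrors exactly once, with its weight and amplitude.

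To finish the proof of (I), choose the cuts so far out that every path reaching one of them has $\operatorname{Im}W>N$. Then choose $L$ very large compared with $C$ and $N$. As unknowns take the incident waves: $g_+(t)u_+(t)$ at mirrors of type $+$, and $g_-(t)u_-(t)$ at mirrors of type $-$. Then (12) is a finite linear system. Its kernel between $t$ and $t'$ is $O(e^{-|\operatorname{Im}\int_t^{t'}p\,dx|/\hbar})$, which is exponentially small.

The system is therefore solved by iteration, and the errors in (12) change the solution by $O(e^{-N/\hbar})$. The remainder after sufficiently many iterations is also $O(e^{-N/\hbar})$. Among the finitely many terms that are left, the same bound holds for each one with $\operatorname{Im}W>N$, and so for each one that involves a cut. No path with $\operatorname{Im}W_\gamma\le N$ has been omitted, by (4). Finally, lowering $L$ to $N/(2\cos\theta)$ changes each term by $O(e^{-N/\hbar})$. This proves (6).

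We turn to (II). For these potentials $p^2dx^2$ descends to a quadratic differential on the sphere or on a torus, with simple zeros. It has at least one pole of order two or more. In the elliptic case this is assumed. In the other cases $x=\infty$, or $e^{ax}=0,\infty$, are such poles, since a finite limit of $V$ there is a singular energy.

We use the structure theorem for such differentials [15]. If no Stokes line joins two critical points, the Stokes lines cut the surface into finitely many regions. Each region is mapped by $z$ onto a strip or a half-plane with edges parallel to the rays, and each edge carries exactly one critical point.

The functions $U$ and $p'/p^2$ are bounded outside any neighbourhood of the critical points. So (8) gives summability with $L=\infty$ for every ray that misses the critical points. The bounds are uniform on the middle line of each strip, and at height one or more in each half-plane. There are only finitely many regions and critical points. Hence every region carries a pair of exact solutions, and (10) and (12) hold without error, for all $\hbar$ below one common bound. Each $A_\gamma$ is a monomial in finitely many fixed series, namely the exponentials of the integrals across the strips and the factors at $x_{\rm i}$ and $x_{\rm f}$. All the $A_\gamma$ are therefore Borel summable for the same $\hbar$.

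The real axis meets the rays at an angle bounded away from zero, so it crosses completely every strip that it enters. We place the cuts on middle lines, or at height one or more in a half-plane. Then (11) holds uniformly as $s_\pm\to\pm\infty$.

Divide each path into legs at the points where it turns, and let $W$ be the action of a leg. All increments of $W$ along the leg have argument in $[\eta,\pi/2+\theta]$, so its length is $O(\operatorname{Im}W)$. It therefore crosses $O(1+\operatorname{Im}W)$ strips. Deform it into a chain of crossings from one critical point to the next. If it ends at a cut, add a piece of length $O(1+\operatorname{Im}W)$ on which the bounds are uniform. Each crossing, and each unit of length, contributes $O(\hbar)$ to the sum of $\hbar^{-1}\int(P-p)\,dx$. For small $\hbar$ this gives

$$\Big|\mathcal S_\infty\exp\Big(\frac i\hbar\int_{\rm leg}P\,dx\Big)\Big|\le2\,e^{-\operatorname{Im}W/2\hbar}. \tag{13}$$

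Number the mirrors, including the cuts, in their order on the axis. The widths of the strips have a positive minimum. A leg from mirror $j$ to mirror $l$ thus has $\operatorname{Im}W\ge\kappa|l-j|$, with a fixed $\kappa>0$. By (3), (11) and (13), the moduli of all legs leaving a given mirror, with their weights, add up to $O(e^{-\kappa/2\hbar})$. The iteration of (12) therefore converges absolutely, uniformly in $s_\pm$.

The same is true if only half of the exponent in (13) is used. The other half bounds the total contribution of the paths that reach a cut by $O(e^{-d/4\hbar})$, where $d$ is the smallest $\operatorname{Im}W$ among them. Since $d\to\infty$ as $s_\pm\to\pm\infty$, this proves (7).

For rational $V$ the series can be summed in closed form. The Stokes lines reach infinity in non-real directions, so the real axis ends in two half-planes and there are finitely many mirrors $t_1<\dots<t_m$. Far out in these half-planes $U\to0$, and hence $y\to0$ by (8). It follows that $u_-$ on the far left and $u_+$ on the far right are the square-integrable solutions, and no cuts are needed. Write the left solution as a multiple of $u_-+R_ju_+$ just to the right of $t_j$. Then (10) gives the exact reduction formula

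$$R_0=0,\qquad R_j=R_{j-1}+r_j\ \ (\text{type }-),\qquad R_j=\frac{R_{j-1}}{1-r_jR_{j-1}}\ \ (\text{type }+). \tag{14}$$

For $t_m<x_{\rm i}\le x_{\rm f}$, which is the arrangement of [2], we have $i\hbar G=[u_-(x_{\rm i})+R_mu_+(x_{\rm i})]\,u_+(x_{\rm f})$.

Paths with the same numbers $k_j$ of turns at the $t_j$ have the same $T_\gamma$ and $A_\gamma$. Their total weight follows by expanding the powers of $R_j$ in (14) with the binomial theorem. Put $\nu_j=1+\sum_{l>j}\sigma_lk_l$, where $\sigma_l=\pm1$ is the type of $t_l$. In the reflected wave the weight is

$$w(k_1,\dots,k_m)=\prod_jw_{t_j}^{k_j}\prod_{\sigma_j=-1}\binom{\nu_j}{k_j}\prod_{\sigma_j=+1}\binom{\nu_j+k_j-1}{k_j} \tag{15}$$

if $\nu_0=0$ and all $\nu_j\ge0$, and it is zero otherwise. Here $\binom{-1}0=1$.

Formula (14) extends to real energies. Let $E_0$ be real and non-singular, with $x_{\rm i},x_{\rm f}$ not turning points, and let $\theta$ satisfy our conditions at $E_0$. The decomposition into strips persists for $E$ in a small disc about $E_0$ [15]. The sums are then analytic in $E$, with uniform bounds. So (14) holds at $E=E_0+i\delta$ with $\hbar_0$ independent of the small number $\delta>0$, and we may let $\delta\to0$ away from the poles of $G$.

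We can now compare with the rules of [1,2]. A real turning point $b$ with $V'(b)>0$ moves to $c\simeq b+i\delta/V'(b)$. Near $b$, the integral $\int_x^cp\,dx$ is approximately a positive multiple of $(c-x)^{3/2}$. Its argument runs from about $0$ to about $3\pi/2$ as $x$ passes $b$. It therefore takes the value $\pi/2+\theta$, but not $3\pi/2+\theta$. So the right end of a well gives a mirror of type $+$, and by symmetry the left end gives one of type $-$.

If $V$ is entire, no turning point gives two mirrors. Otherwise a real segment and one or two Stokes lines from that point would bound a disc. In the coordinate $z$, the boundary would turn by $\pi$ along the segment and its two corners, by transversality. It would turn by $0$ or $-\pi$ at the turning point, if that lies on the boundary. But the argument principle requires a total of $2\pi$, plus $\pi$ for each enclosed turning point.

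Complex turning points can also be mirrors. For $V=x^4$ and $E_0=a^4$, the segment $[-ia,ia]$ is a Stokes line for $\theta=0$. For small $\theta>0$ it splits into two lines, and both cross the real axis. A path that turns once at $ia$ is not physical in the sense of [2], yet it has weight $-i$, in agreement with [5].

From now on let $V$ be a polynomial whose turning points at $E_0$ are all real, say $a_1<b_1<\dots<a_n<b_n$, and let $\theta$ be small. By the above, these points are the only mirrors. The exact sum then contains physical paths only, but *a turn inside a barrier has weight zero*. Define the factors for a period in a well and for a crossing of a barrier by

$$X_j=\mathcal S_\infty e^{\frac{2i}\hbar\int_{a_j}^{b_j}P\,dx},\qquad \beta_j=\mathcal S_\infty e^{\frac i\hbar\int_{b_j}^{a_{j+1}}P\,dx},\qquad B_j=\beta_j^2.$$

A barrier then has the exact reflection amplitudes $r_{\rm L}=r_{\rm R}=-i$ and the exact transmission amplitude $\tau=\beta$.

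Suppose instead that we give weights $i\lambda$ and $i\mu$ to turns inside the barrier at its left and right ends. Summing the geometric series gives

$$\tau=\frac\beta{1+\lambda\mu B},\qquad r_{\rm L}=-i\,\frac{1-\mu(1-\lambda)B}{1+\lambda\mu B},\qquad r_{\rm R}=-i\,\frac{1-\lambda(1-\mu)B}{1+\lambda\mu B}. \tag{16}$$

A different way of summing the well factors rescales the waves on the two sides. This multiplies $r_{\rm L},r_{\rm R},\tau$ by $\kappa_{\rm L}^2,\kappa_{\rm R}^2,\kappa_{\rm L}\kappa_{\rm R}$, and leaves $r_{\rm L}r_{\rm R}/\tau^2$ unchanged. The exact value of this ratio is $-1/B$. The amplitudes (16) reproduce it for all small $B$ only if $\mu(1-\lambda)=\lambda(1-\mu)=0$. We conclude:

**(III)** *If each crossing of a barrier carries its WKB factor $\beta$, the only exact constant weights for turns inside it are $0$ at both ends or $i$ at both ends. No rescaling of the well factors makes the weight $i/2$ exact.*

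The second solution is explained by the formula of Delabaere, Dillinger and Pham [7]. At real $E$ it states that summing in the direction $-\theta$ instead of $\theta$ leaves $B_j$ unchanged and multiplies $X_j$ by $(1+B_{j-1})(1+B_j)$, where $B_0=B_n=0$. This exactly compensates the factors $1/(1+B)$ in (16) for $\lambda=\mu=1$. Complex conjugation exchanges the two directions and inverts $X_j$, so

$$|X_j(E_0)|^{-2}=(1+B_{j-1})(1+B_j). \tag{17}$$

If the well factors are normalized to modulus one, as they are in [2], the exact amplitudes take the known form [7,16] $r=-i(1+B)^{-1/2}$, $\tau=\beta(1+B)^{-1/2}$. They expand as

$$r=-i\big(1-\tfrac12B+\tfrac38B^2-\cdots\big),\qquad\tau=\beta\big(1-\tfrac12B+\cdots\big).$$

The rule $\lambda=\mu=1/2$ gives $1/8$ in place of $3/8$ in $r$, and $1/4$ in place of $1/2$ in $\tau$. Thus $i/2$ is the mean of the two exact weights. It is correct for one turn inside a barrier and fails for two successive turns.

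Finally we ask how small $\delta$ may be in the sum over individual paths. Let $T_j$ be the period in the $j$-th well and $\Delta_j=\int_{b_j}^{a_{j+1}}|p|\,dx$, both at $E_0$. Let $J$ be the symmetric $n\times n$ matrix whose only non-zero entries are

$$J_{j,j+1}=J_{j+1,j}=\frac{\hbar\,e^{-\Delta_j/\hbar}}{\sqrt{T_jT_{j+1}}},$$

and let $\delta_*$ be its largest eigenvalue.

**(IV)** *For $n\ge2$ there are constants $C,\delta_0>0$ such that, for small $\hbar$, the series (7) converges absolutely to $i\hbar G$ for $(1+C\hbar)\delta_*\le\delta\le\delta_0$. It does not converge absolutely for $0<\delta\le(1-C\hbar)\delta_*$.*

To prove this, let $K_{lj}$ be the modulus of the leg from $a_j$ to $b_l$ for $l\ge j$, and zero for $l<j$. The returning legs form the matrix $K^{\mathsf T}$. All entries of $K^{\mathsf T}K$ are positive. By the Perron–Frobenius theorem, the series converges absolutely if and only if $1-K^{\mathsf T}K$ is positive definite. In that case it solves (12), which is exact here, and so equals $i\hbar G$.

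With $B_*=\max|B_j|$ we have $K_{jj}=|X_j|^{1/2}$ and $K_{j+1,j}=|X_jB_jX_{j+1}|^{1/2}$, while all other entries are $O(B_*)$. Integrating $\partial_E\log X_j=(i/\hbar)[T_j+O(\delta+\hbar)]$ from $E_0$ and using (17), we get

$$-\log|X_j|=\frac{\delta T_j}\hbar\,[1+O(\delta+\hbar)]+O(B_*).$$

For $\hbar^2\le\delta\le\delta_0$, the diagonal of $1-K^{\mathsf T}K$ is therefore at least a constant times $\hbar$. The other entries are exponentially small, so the matrix is positive definite. For $\delta\le\hbar^2$, put $\mathsf T=\operatorname{diag}(T_j)$ and note that $\delta_*$ is of order $\hbar B_*^{1/2}$. Then

$$\hbar\,\mathsf T^{-1/2}\big(1-K^{\mathsf T}K\big)\mathsf T^{-1/2}=\delta-J+O\big(\hbar(\delta+\delta_*)\big),$$

which proves (IV). For two equal wells, $\delta_*$ is half the level splitting to leading order. An infinitesimal $\delta$ thus suffices for the geometric series in one well, but not for the sum over all paths.

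To summarize, the contributing complex-time paths are those that turn at the critical points whose Stokes lines reach the real axis, and their weights are products of $-i$ and $2i$. This rule gives every exponentially small term of the Green function for a meromorphic potential at a non-singular energy in the upper half-plane. For the potentials in (II) it gives the Green function itself. When all turning points of a polynomial are real, it confirms the restriction to physical paths made in [2], and it replaces the weight $i/2$ by an exact one.

We have not proved convergence for the potentials that are covered only by (I), and we have not treated coalescing turning points. As in [2], the weights were obtained from the differential equation. We have not constructed a contour in the $T$-plane that produces them. Statement (III) does show that, for constant weights, such a construction should lead to $0$ or $i$ rather than $i/2$.

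&nbsp;

**REFERENCES**

1. R. D. Carlitz and D. A. Nicole, Ann. Phys. **164** (1985) 411.
2. H. Aoyama and T. Harano, arXiv:hep-th/9411086; arXiv:hep-th/9412093.
3. R. Balian and C. Bloch, Ann. Phys. **85** (1974) 514.
4. J. Knoll and R. Schaeffer, Ann. Phys. **97** (1976) 307.
5. R. Balian, G. Parisi and A. Voros, Phys. Rev. Lett. **41** (1978) 1141.
6. A. Voros, Ann. Inst. H. Poincaré **A39** (1983) 211.
7. E. Delabaere, H. Dillinger and F. Pham, Ann. Inst. Fourier **43** (1993) 163; J. Math. Phys. **38** (1997) 6126.
8. T. Koike, Publ. RIMS **36** (2000) 297.
9. K. Iwaki and T. Nakanishi, arXiv:1401.7094.
10. G. Nemes, arXiv:2004.13367; N. Nikolaev, arXiv:2106.10248; arXiv:2410.17224.
11. S. Giller, arXiv:quant-ph/9903097.
12. N. Sueishi, S. Kamata, T. Misumi and M. Ünsal, arXiv:2008.00379; M. Türe and M. Ünsal, arXiv:2406.07829; T. Misumi and C. Pazarbaşı, arXiv:2410.09511; arXiv:2511.20778; A. Behtash and S. Kamata, arXiv:2610.20006.
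13. H. Taya, T. Fujimori, T. Misumi, M. Nitta and N. Sakai, arXiv:2010.16080.
14. J. Feldbrugge, arXiv:2611.12510.
15. K. Strebel, *Quadratic Differentials* (Springer, 1984); T. Bridgeland and I. Smith, Publ. Math. IHÉS **121** (2015) 155, Secs. 3–5.
16. E. C. Kemble, Phys. Rev. **48** (1935) 549.
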